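# A short proof of the Bochner–Hartogs dichotomy for hyperbolic Kähler manifolds of bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Napier and Ramachandran proved that a one-ended hyperbolic complete Kähler manifold $X$ with bounded geometry of order two maps properly onto a Riemann surface if and only if $H^1_c(X,\mathcal O)\neq0$. We give a short proof from textbook facts. It rests on one function, the Green potential of $|\theta|^2$, where $\theta$ is an $L^2$ holomorphic $1$-form. The proof does not distinguish between regular and irregular hyperbolic manifolds, and it needs only bounded geometry of order zero.

## 1. Introduction

A complete Kähler manifold $(X,\omega)$ of dimension $n$ is *hyperbolic* if it has a positive Green's function. It has *bounded geometry of order zero* if there is a constant $C$ such that every $p\in X$ is the centre of a holomorphic chart onto the unit ball of $\mathbb C^n$ in which $C^{-1}\omega_{\mathbb C^n}\le\omega\le C\omega_{\mathbb C^n}$. *Order two* means that the first and second derivatives of the metric in these charts are also uniformly bounded.

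We say that $X$ *fibers* if it admits a proper holomorphic map onto a Riemann surface. Recall that $H^1_c(X,\mathcal O)=0$ means that every smooth compactly supported $\bar\partial$-closed $(0,1)$-form is $\bar\partial$ of a smooth compactly supported function.

**Theorem.** *Let $X$ be a connected noncompact hyperbolic complete Kähler manifold with bounded geometry of order zero and exactly one end. Then $X$ fibers if and only if $H^1_c(X,\mathcal O)\ne0$.*

### Previous results

Following Ramachandran's work on coverings [R], Napier and Ramachandran proved this dichotomy for one-ended complete Kähler manifolds that are weakly $1$-complete [NR97], that have a Green's function vanishing at infinity [NR01], or that are hyperbolic with bounded geometry of order two [NR16].

The proof in [NR16] is the only proof of the last result that I know. It has two cases.

* If the Green's function vanishes at infinity, it invokes the main theorem of [NR01].
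* Otherwise it constructs a positive harmonic function of infinite energy, following Nakai. It bounds the gradient of this function, following Sullivan and using the Cheng–Yau estimate. It deduces pluriharmonicity by an argument of Gromov and Li. It then applies the cup product lemma and the $L^2$ Castelnuovo–de Franchis theorem of [NR09].

### What is new

We replace both cases by a single argument, which uses neither [NR01] nor the Nakai, Sullivan, Cheng–Yau and Gromov–Li steps. No curvature bound is needed, so the hypothesis drops from order two to order zero.

A class in $H^1_c(X,\mathcal O)$ gives an $L^2$ holomorphic $1$-form, locally $\theta=dF$. Let $-\psi$ be the Green potential of $|\theta|^2$. Two integrations by parts show that, away from the zeros of $\theta$, the function $\psi$ is locally a function of $F$ with $\psi_{F\bar F}=1$. Hence $\psi_{FF}$ is a global meromorphic first integral of $\theta$. If $X$ does not fiber, this first integral is constant. The function $\psi_F$ then supplies the correction needed to solve $\bar\partial$ with compact support. These new steps are Lemma 1 and Proposition 3.

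### Credits

Solving $i\partial\bar\partial\psi=T$ by solving its trace goes back to Lelong and to Mok–Siu–Yau [MSY]. Dingoyan [D, Lemma 5.1.1] does this with the Hodge–Riemann relation for compactly supported $T$. The second half of Lemma 1 is a cup product argument in the style of [Gro] and [NR09].

Lemma 2 is essentially the $L^2$ Castelnuovo–de Franchis theorem, and its proof follows the outline in [Gro], [ABR] and [NR09]. Lemma 4 is a variant of [NR16, Lemma 3.2], which is based on an observation of J. Wang. The passage from a cohomology class to $\theta$ is as in [NR16, Lemma 3.1]. All of these are proved below.

## 2. Standard facts

Until the proof of the Theorem, and again in Section 5, $X$ is a connected hyperbolic complete Kähler manifold of dimension $n\ge2$ with bounded geometry of order zero.

Write $\operatorname{tr}$ for the trace of a $(1,1)$-form with respect to $\omega$, and $\|\cdot\|$ for the $L^2$ norm. The operator $\Delta=\operatorname{tr} i\partial\bar\partial$ is a positive constant multiple of $\operatorname{div}\operatorname{grad}$.

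**Completeness** (see [Gri, Ch. 11] and [dR, Thm. 26]). There are compactly supported cutoff functions $0\le\chi_j\le 1$, eventually equal to $1$ on each compact set, with $\sup|d\chi_j|\to0$. The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(X)$. Harmonic $L^2$ forms are closed.

**Hyperbolicity** (see [Gri, Ch. 13]). Let $G(x,y)$ be the minimal positive Green's function of $\Delta$. As a function of $y$ it is locally integrable, and it is bounded outside each neighbourhood of $x$. For smooth integrable $\sigma$, the function $G\sigma=\int G(\cdot,y)\sigma(y)\,dV(y)$ is therefore finite. It is smooth and satisfies $\Delta G\sigma=-\sigma$.

If also $\sigma\ge0$, we call $P=G\sigma$ a *potential*. Then $P=\int_0^\infty e^{t\Delta}\sigma\,dt$. Also, $P$ is the increasing limit of the solutions of $\Delta P_j=-\sigma$, $P_j|_{\partial\Omega_j}=0$, on a smooth exhaustion $\Omega_j\Subset X$. This has two consequences.

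**(G1)** *A continuous subharmonic function $v$ on $X$ that is at most a potential $P$ satisfies $v\le0$.*

Indeed, the maximum principle gives $v\le P-P_j$ on $\Omega_j$.

**(G2)** *If $\sigma\in C_c^\infty(X,\mathbb C)$, then $G\sigma$ is bounded, $dG\sigma\in L^2$, and $|G\sigma|$ is at most a potential.*

By linearity we may assume $\sigma\geq0$. Then $P_j\le\max_{\operatorname{supp}\sigma}P$ by the maximum principle, so $\|dP_j\|^2=\mathrm{const}\int\sigma P_j\,dV$ is bounded.

**Bounded geometry** is used only through the next two facts.

**(B1)** *An $L^2$ holomorphic $1$-form is bounded.*

This is the mean value inequality in the charts.

**(B2)** *A connected closed complex hypersurface $L\subset X$ satisfies $\operatorname{diam}_X L\le \mathrm{const}\cdot\operatorname{vol}L$.*

Lelong's inequality [C, §15] in the charts gives $\operatorname{vol}(L\cap B(x,1))\ge v_0>0$ for all $x\in L$, with $v_0$ independent of $L$ and $x$. If $L$ contains two points at distance $r$, then by connectedness it contains the centres of at least $r/2$ disjoint unit balls.

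## 3. The potential of a holomorphic 1-form

**Lemma 1.** *Let $\theta$ be a closed $L^2$ holomorphic $1$-form. Put $T=i\theta\wedge\bar\theta$, $\tau=\operatorname{tr}T$ and $\psi=-G\tau\le 0$. Then*
$$i\partial\bar\partial\psi=T\qquad\text{and}\qquad\partial\psi\wedge\theta=0 .$$

*Proof.* The function $\tau$ is a positive constant multiple of $|\theta|^2$. It is integrable, and by (B1) it also lies in $L^2$.

Diagonalizing a real $(1,1)$-form $S$ at a point gives
$$\frac{S\wedge S\wedge\omega^{n-2}}{(n-2)!}=\big((\operatorname{tr}S)^2-|S|^2\big)\,dV,$$
where $|S|^2$ is the sum of the squared eigenvalues. Take $S=T-i\partial\bar\partial\varphi$ with $\varphi\in C_c^\infty(X,\mathbb R)$. Since $T\wedge T=0$ and $dT=0$, the left side integrates to zero by Stokes' theorem. Hence
$$\|T-i\partial\bar\partial\varphi\|\le\|\tau-\Delta\varphi\|. \tag{1}$$
By essential self-adjointness and weak lower semicontinuity of the norm, (1) holds for every real $\varphi$ in the domain of the self-adjoint operator $\Delta$.

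For $\varepsilon>0$, apply (1) to
$$\psi_\varepsilon=-(\varepsilon-\Delta)^{-1}\tau=-\int_0^\infty e^{-\varepsilon t}e^{t\Delta}\tau\,dt .$$
Since $\tau-\Delta\psi_\varepsilon=-\varepsilon\psi_\varepsilon$, we get
$$\|T-i\partial\bar\partial\psi_\varepsilon\|\le\|\varepsilon\psi_\varepsilon\|.$$
As $\varepsilon\downarrow0$, we have $0\geq\psi_\varepsilon\downarrow\psi$. Thus $\psi_\varepsilon\to\psi$ in $L^1_{\rm loc}$ and $\varepsilon\psi_\varepsilon\to0$ pointwise. By the spectral theorem $\varepsilon\psi_\varepsilon$ converges in $L^2$, and the limit must be $0$. Therefore $i\partial\bar\partial\psi=T$.

For $(1,0)$-forms $\xi,\eta$ put $Q(\xi,\eta)=i\xi\wedge\bar\eta\wedge T\wedge\omega^{n-2}$. This is a pointwise Hermitian form, and $Q(\xi,\xi)$ is a positive constant multiple of $|\xi\wedge\theta|^2dV$. Since $i\partial\bar\partial\psi\wedge T=T\wedge T=0$,
$$i\partial\bar\partial e^\psi\wedge T\wedge\omega^{n-2}=e^\psi Q(\partial\psi,\partial\psi).$$
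Multiply by $\chi_j^2$ and integrate by parts:
$$I_j:=\int\chi_j^2e^\psi Q(\partial\psi,\partial\psi)=-2\int\chi_je^\psi Q(\partial\chi_j,\partial\psi).$$
By the Cauchy–Schwarz inequality and $e^\psi\le1$,
$$I_j\le4\int Q(\partial\chi_j,\partial\chi_j)\le \mathrm{const}\cdot\sup|d\chi_j|^2\,\|\theta\|^2\longrightarrow0 .$$
Hence $\partial\psi\wedge\theta=0$. ∎

We use the following known fibration criterion, which is proved in Section 5.

**Lemma 2.** *Let $\theta\not\equiv0$ be a closed $L^2$ holomorphic $1$-form. If there is a nonconstant meromorphic function $h$ on $X$ with $dh\wedge\theta=0$, then $X$ fibers.*

**Proposition 3.** *Suppose that $X$ does not fiber, and let $\theta$ be a closed $L^2$ holomorphic $1$-form. Then there are a bounded smooth function $f$ and a constant $k\in\mathbb C$ such that $\bar\partial f=\bar\theta$ and $|f^2-k|$ is a potential.*

*Proof.* If $\theta\equiv0$, take $f=k=0$. Otherwise $\theta$ is not exact, because a primitive would satisfy the hypothesis of Lemma 2.

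By Lemma 1 we can define $f$ off the zero set of $\theta$ by
$$\partial\psi=f\theta .$$
On any coordinate ball in $X$ write $\theta=dF$. By Lemma 1, $\psi-|F|^2$ is pluriharmonic. So $\partial(\psi-|F|^2)=(f-\bar F)\theta$ is a closed holomorphic form on the whole ball. Hence $m=f-\bar F$ is meromorphic there, and $dm\wedge\theta=0$.

Write $dm=h\theta$ with $h$ meromorphic. Then $dh\wedge\theta=0$ and
$$df=\bar\theta+h\theta .$$
This formula shows that $h$ does not depend on the ball or on $F$, so $h$ is meromorphic on $X$. By Lemma 2 it is a constant $c$. Locally, then, $f=\bar F+cF+\mathrm{const}$. Thus $f$ extends smoothly to $X$, and $\bar\partial f=\bar\theta$.

Now
$$d(\bar f-\bar cf)=(1-|c|^2)\,\theta .$$
Since $\theta$ is not exact, $|c|=1$. Choose $\lambda$ with $\lambda^2=c$ and replace $(\theta,f)$ by $(\lambda\theta,\bar\lambda f)$. This changes neither $\psi$ nor the validity of the assertion, so we may assume $c=1$.

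Then $df=\theta+\bar\theta$ is real, so $f-\bar f$ is constant. From $d\psi=f\theta+\bar f\bar\theta$ we get
$$d\big(\psi-\tfrac12\bar f^{\,2}\big)=(f-\bar f)\,\theta .$$
Since $\theta$ is not exact, $f=\bar f$, and $f^2-k=2\psi$ for a real constant $k$. Hence $|f^2-k|=G(2\tau)$. Finally, $f$ is bounded because $f^2\le k$. ∎

## 4. Proof of the Theorem

**Lemma 4.** *Let $K\subset X$ be compact with $E=X\setminus K$ connected. If $u$ is holomorphic on $E$ and $|u|\le P$ on $E$ for a potential $P$, then $u\equiv0$.*

*Proof.* After adding a potential to $P$, we may assume $P>1$ on $K$. For $0<\varepsilon<1$, the function
$$v_\varepsilon=\max\big(0,\;1-P+\varepsilon\log|u|\big)$$
is continuous and subharmonic on $E$. It vanishes where $P\ge1$, because $\varepsilon\log P\le P-1$ there. So it extends by zero to a continuous subharmonic function on $X$.

The inequality $1+\varepsilon\log t\le\varepsilon e^{1/\varepsilon}t$ gives $v_\varepsilon\le\varepsilon e^{1/\varepsilon}P$. By (G1), $v_\varepsilon\equiv0$. Letting $\varepsilon\to0$ shows that $P\ge1$ wherever $u\ne0$. If $u\not\equiv0$, it follows that $P\ge1$ on all of $X$. This contradicts (G1) for $v=1$. ∎

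*Proof of the Theorem.* Suppose first that $\Phi:X\to\Sigma$ is a proper holomorphic map onto a Riemann surface. Take a coordinate $z$ centred at a point $s\in\Sigma$, and a cutoff $\chi$ compactly supported in the chart and equal to $1$ near $s$. Put $u=(\chi/z)\circ\Phi$. Then $\bar\partial u$ extends by zero across $\Phi^{-1}(s)$ to a compactly supported $\bar\partial$-closed form.

Suppose this form equals $\bar\partial b$ with $b\in C_c^\infty(X)$. Then $u-b$ is holomorphic on the connected manifold $X\setminus\Phi^{-1}(s)$ and vanishes outside a compact subset of $X$. So $u=b$, which is impossible because $u$ is unbounded. Hence $H^1_c(X,\mathcal O)\ne0$.

Conversely, suppose that $X$ does not fiber. In particular $n\ge2$. Let $\alpha$ be a smooth compactly supported $\bar\partial$-closed $(0,1)$-form, and put
$$\beta=-G(\operatorname{tr}i\partial\alpha),\qquad\gamma=\alpha-\bar\partial\beta .$$
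By (G2), $\beta$ is bounded, $|\beta|$ is at most a potential, and $\gamma\in L^2$. We have $\bar\partial\gamma=0$ and $\operatorname{tr}i\partial\gamma=0$. By the Kähler identities, the second equation says $\bar\partial^*\gamma=0$, so $\gamma$ is harmonic and hence closed. Thus $\theta=\bar\gamma$ is a closed $L^2$ holomorphic $1$-form.

Take $f$ and $k$ from Proposition 3 and put $g=\beta+f$. Then
$$\bar\partial g=\alpha\qquad\text{and}\qquad|g^2-k|\le|f^2-k|+|\beta|\,\sup|\beta+2f| ,$$
so $|g^2-k|$ is at most a potential.

Since $X$ has one end, there is a compact set $K\supset\operatorname{supp}\alpha$ with $E=X\setminus K$ connected. On $E$ the function $g$ is holomorphic, so Lemma 4 gives $g^2=k$ there. Hence $g$ equals a constant $g_0$ on $E$. Then $g-g_0$ has compact support and $\bar\partial(g-g_0)=\alpha$. Therefore $H^1_c(X,\mathcal O)=0$. ∎

## 5. Proof of the fibration criterion (Lemma 2)

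**Step 1: $h$ is a holomorphic map $X\to\mathbb P^1$.**

Suppose that $h=a/b$ near a point $p$, where $a,b$ are coprime germs vanishing at $p$. Write $\theta=dF$ with $F(p)=0$. Let $w\in\mathbb C$ be a regular value of $h$ on the complement of its indeterminacy set.

Since $dh\wedge dF=0$, the function $F$ is locally constant on $\{a=wb\}\setminus\{a=b=0\}$. This set is dense in the hypersurface $\{a=wb\}$, so $F$ vanishes on the germ of that hypersurface at $p$. For different $w$ these germs have no common component. Thus $\{F=0\}$ has infinitely many branches at $p$, which is impossible because $F\not\equiv0$.

Call a connected component of a fiber of $h$ a *level*.

**Step 2: some level is compact.**

On the set where $h\ne\infty$ and $dh\ne0$, write $\theta=q\,dh$. Then $dq\wedge dh=d\theta=0$, so $q$ is constant on each level over a finite regular value. By Fubini's and Sard's theorems,
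$$\int_{\mathbb C}\Big(\int_{h^{-1}(w)}|q|^2\omega^{n-1}\Big)\,i\,dw\wedge d\bar w=\int_Xi\theta\wedge\bar\theta\wedge\omega^{n-1}\in(0,\infty).$$
So the inner integral is finite and nonzero for some regular value $w$. A level over $w$ on which $q\neq0$ then has finite volume. By (B2) and completeness it is compact.

**Step 3: the compact levels fill $X$.**

We use Stein factorization [S] in the following form. For a nonconstant holomorphic map from a connected complex manifold to $\mathbb P^1$, the union of the compact levels is open. Each connected component $U$ of this union has a proper holomorphic map $\Phi$ onto a Riemann surface, whose fibers are the levels in $U$. (Each compact level has a neighbourhood that is mapped properly onto a disc, and the Stein factorizations of these proper maps glue.)

By Step 2 there is such a $U\ne\emptyset$. It suffices to show that the level through any $p\in\overline U$ is compact, for then $U$ is closed and $U=X$. Replacing $h$ by $1/h$ if necessary, assume $h(p)\neq\infty$. Let $H$ be the reduced fiber of $h$ through $p$, and let $H_{\rm reg}$ be its smooth locus.

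The critical values of $\Phi$ form a closed discrete set, so its regular fibers form a connected family. They all have the same volume, by Stokes' theorem applied to $\omega^{n-1}$. By (B2) their diameters are uniformly bounded. Choose regular fibers $L_j$ disjoint from $H$ with $\operatorname{dist}(p,L_j)\to0$. Then
$$A=\{x\in X:\ \liminf_j\operatorname{dist}(x,L_j)=0\}$$
is a compact subset of $H$ containing $p$.

We claim that $A$ contains every irreducible component $Y$ of $H$ that it meets. The claim implies that $A$ contains the level through $p$, which is then compact.

Let $x\in A\cap Y$, and let $B$ be a coordinate ball about $x$. By parametrizing a curve germ in $Y$ through $x$ that is not contained in the singular locus of $H$, we get a holomorphic disc $\delta:\overline{\mathbb D}\to Y\cap B$ with $\delta(0)=x$ and $\delta(\partial\mathbb D)\subset H_{\rm reg}$.

Suppose that $\delta(\partial\mathbb D)$ misses $A$. Then a fixed neighbourhood of it misses $L_j$ for all large $j$. Choose a large $j$ with a point $x_j\in L_j$ sufficiently close to $x$, and a holomorphic function $u$ on $B$ with zero set $L_j\cap B$. The functions
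$$\zeta\mapsto u\big(\delta(\zeta)+t(x_j-x)\big),\qquad0\le t\le1,$$
have no zeros on $\partial\mathbb D$. By the argument principle they all have the same number of zeros in $\mathbb D$. But there is no zero for $t=0$, while $\zeta=0$ is a zero for $t=1$. This contradiction shows that $A$ meets the connected manifold $Y\cap H_{\rm reg}$.

Each point of $Y\cap H_{\rm reg}$ has a coordinate polydisc in which $h-h(p)=z_1^{\ell}$ for some $\ell\geq1$. In this polydisc every $L_j$ is a union of slices $\{z_1=\mathrm{const}\}$. Hence $A\cap Y\cap H_{\rm reg}$ is open as well as closed in $Y\cap H_{\rm reg}$. So $A$ contains $Y\cap H_{\rm reg}$, and therefore its closure $Y$. This proves the claim and the lemma. ∎
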